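\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\prob}{\operatorname{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Moments in space of Brownian local time increments]{A short proof of the
limit theorem for moments in space of the increments of Brownian local time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Campese's limit theorem (Ann. Probab. 45, 2017) for the
integrated $q$th power of the spatial increments of Brownian local time, for
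every integer $q\ge2$. By Tanaka's formula, such an increment is, up to an
explicit small term, a martingale in time. Its quadratic variation is exactly
the quantity from which Campese's compensator is built, and martingales belonging
to disjoint intervals are orthogonal. The theorem follows from these two facts
by elementary It\^o calculus, without the semimartingale property of local time
in space. The proof also gives stable convergence and applies at every finite
stopping time.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a standard Brownian motion with local time $(L_t^x)$. Chen, Li,
Marcus and Rosen~\cite{CLMR10} showed by the method of moments that, as
$h\downarrow0$,
\begin{equation}\label{eq:two}
\frac1{h^{3/2}}\left(\int_\R(L_t^{x+h}-L_t^x)^2\dd x-4ht\right)
\xrightarrow{d}\sqrt{\frac{64}3\int_\R(L_t^x)^2\dd x}\;Z .
\end{equation}
Here and below, $Z$ is a standard Gaussian variable independent of $B$.
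Martingale proofs were then found by Hu and Nualart~\cite{HN09}, from the
Clark--Ocone formula, and by Rosen~\cite{Ros11b}, from intersection local times.
The cubic analogue
\begin{equation}\label{eq:three}
\frac1{h^{2}}\int_\R(L_t^{x+h}-L_t^x)^3\dd x
\xrightarrow{d}\sqrt{192\int_\R(L_t^x)^3\dd x}\;Z
\end{equation}
is due to Rosen~\cite{Ros11a}, who also stated a conjecture for the fourth power.
Hu and Nualart~\cite{HN10} reproved~\eqref{eq:three} and expected their method to
become much more involved for higher powers.

Campese~\cite{Cam17} treated all powers by regarding $x\mapsto L_t^x$ as a
semimartingale, which is possible by a theorem of Perkins~\cite{Per82}. His proof
combines the Kailath--Segall identity~\cite{SK76}, a detailed asymptotic analysis
of three families of iterated integrals and a limit theorem of Pitman and
Yor~\cite{PY86}. Later, Campese, Lengert and Podolskij~\cite{CLP24} obtained a
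stable limit theorem for general functions of the increments, with a different
centring. They too start from Perkins' theorem, and continue with a blocking
argument and the limit theory for discretely observed semimartingales.

The purpose of this note is to give a short and elementary proof of the main
theorem of~\cite{Cam17}, which is the convergence~\eqref{eq:main} below.

\begin{theorem}\label{thm:main}
Let $q\ge2$ be an integer and $t\ge0$. Put
\[
a_{q,k}=\frac{(-1)^kq!}{2^kk!\,(q-2k)!},\qquad
c_q=\sqrt{\frac{2^{2q+1}q!}{q+1}}
\]
and
\[
R_{q,h}=\sum_{k=1}^{\lfloor q/2\rfloor}a_{q,k}\int_\R(L_t^{x+h}-L_t^x)^{q-2k}
\left(4\int_x^{x+h}L_t^u\dd u\right)^k\dd x .
\]
Then, as $h\downarrow0$,
\begin{equation}\label{eq:main}
\frac1{h^{(q+1)/2}}\left(\int_\R(L_t^{x+h}-L_t^x)^q\dd x+R_{q,h}\right)
\xrightarrow{d}c_q\sqrt{\int_\R(L_t^x)^q\dd x}\;Z .
\end{equation}
Moreover, the convergence is stable, and $t$ may be replaced by any almost surely
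finite stopping time $\tau$ of $B$.
\end{theorem}

The last sentence of the theorem requires no extra work. The version for stopping
times in~\cite{Cam17} assumes that $x\mapsto L_\tau^x$ has a suitable
semimartingale decomposition; no such assumption is made here.

The idea of the proof is as follows. As in~\cite{Cam17}, the bracketed expression
in~\eqref{eq:main} is the integral over $x$ of a Hermite polynomial, evaluated at
the increment $L_t^{x+h}-L_t^x$ with variance parameter
$4\int_x^{x+h}L_t^u\dd u$. There, this parameter arises as a quadratic variation
in space. But it is also the quadratic variation \emph{in time} of the martingale
\[
2\int_0^t\ind_{(x,x+h]}(B_s)\dd B_s ,
\]
which differs from the increment by at most $2h$. So, up to a small error, the
whole expression is a martingale in $t$, for every $q$. To compute its brackets
we use only one principle: martingales which move while $B$ is in disjoint
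intervals are orthogonal, and hence cancel when integrated over $x$. The same
principle disposes of the error.

Several ingredients come from earlier work. The Hermite structure is Campese's.
Reducing the problem to two brackets of a martingale in time is the strategy
of~\cite{HN09,HN10,Ros11b} for $q=2,3$. The use of Tanaka's martingales to study
spatial increments of local time goes back at least to Bouleau and
Yor~\cite{BY81} and Yor~\cite{Yor83}, and appears in time-reversed form
in~\cite{HN10}. What we add is the application of the Hermite polynomials to these
martingales, and the short computation of brackets in Lemma~\ref{lem:brackets}.

Section~\ref{s:prelim} recalls the textbook facts we need.
Section~\ref{s:mart} introduces the martingales and proves two lemmas about them,
and Section~\ref{s:main} deduces Theorem~\ref{thm:main}.

\section{Preliminaries and notation}\label{s:prelim}

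We work in the augmented filtration $(\F_s)$ of $B$, with $B_0=0$. All limits are
taken as $h\downarrow0$, and $0<h\le1$. Apart from It\^o's formula and the
Burkholder--Davis--Gundy inequality, we use the following facts
from~\cite[Ch.~VI, \S1]{RY99}. The local time has a version which is jointly
continuous in $(s,x)$, and it satisfies the occupation times formula and Tanaka's
formula:
\begin{gather*}
\int_0^sf(B_u)\dd u=\int_\R f(x)L_s^x\dd x\qquad(f\ge0\text{ Borel}),\\
\tfrac12L_s^x=(B_s-x)^+-(-x)^+-\int_0^s\ind_{\{B_u>x\}}\dd B_u .
\end{gather*}
In particular, $L_s^x=0$ if $|x|>\max_{u\le s}|B_u|$.

The Hermite polynomials $H_k(z,v)$ are defined by
$e^{\lambda z-\lambda^2v/2}=\sum_{k\ge0}\frac{\lambda^k}{k!}H_k(z,v)$. From the
generating function one reads off
\begin{equation}\label{eq:hermite}
H_q(z,v)=\sum_{k=0}^{\lfloor q/2\rfloor}a_{q,k}z^{q-2k}v^k,\qquad
H_q(z+w,v)=\sum_{k=0}^q\binom qkw^kH_{q-k}(z,v),
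\end{equation}
as well as $\partial_zH_k=kH_{k-1}$ and $(\partial_v+\frac12\partial_z^2)H_k=0$.

For an $\F_\infty$-measurable $V\ge0$, we say that $W_h\to\sqrt V\,Z$
\emph{stably} if
\begin{equation}\label{eq:stable}
\E\big[Fe^{i\theta W_h}\big]\to\E\big[Fe^{-\theta^2V/2}\big]
\end{equation}
for all $\theta\in\R$ and all bounded $\F_\infty$-measurable $F$. Taking $F=1$
gives convergence in distribution. The next lemma is a simple case of a standard
result (see~\cite[Ch.~IX, \S7]{JS03} or~\cite[Ch.~XIII, \S2]{RY99}); we include
the usual proof.

\begin{lemma}\label{lem:clt}
For each $h$, let $S^h$ be an $L^2$-bounded continuous martingale with $S^h_0=0$,
and let $V$ be a bounded random variable. If $\br{S^h}_\infty\to V$ and
$\br{S^h,B}_s\to0$ in probability for every $s\ge0$, then
$S^h_\infty\to\sqrt V\,Z$ stably.
\end{lemma}

\begin{proof}
Choose a constant $m\ge V+1$. Stopping $S^h$ when its bracket reaches $m$ changes
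it only on an event whose probability tends to zero, so we may assume that
$\br{S^h}_\infty\le m$. For a continuous martingale $M$ with $M_0=0$ and bounded
bracket, $\mathcal E(M)=\exp(iM_\infty+\frac12\br M_\infty)$ is the terminal value
of a bounded martingale and has mean one. Let $U=\int_0^\cdot f\dd B$, where $f$
is a deterministic step function with compact support. Then
\[
\mathcal E(\theta S^h)\,\mathcal E(U)
=\mathcal E(\theta S^h+U)\exp\big(-\theta\br{S^h,U}_\infty\big).
\]
All factors are bounded uniformly in $h$, and the last one tends to $1$ in
probability. Hence
$\E[\mathcal E(\theta S^h)\mathcal E(U)]\to1=\E[\mathcal E(U)]$. By uniqueness of
Fourier transforms, the variables $\mathcal E(U)$ span a dense subspace of
$L^2(\F_\infty)$, so $\mathcal E(\theta S^h)\to1$ weakly in $L^2$. Multiplying by
$Fe^{-\theta^2\br{S^h}_\infty/2}$, which converges in $L^2$ to
$Fe^{-\theta^2V/2}$, and taking expectations gives~\eqref{eq:stable}.
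\end{proof}

\section{The martingales $N^x$ and $Y^{k,x}$}\label{s:mart}

In this section we fix a constant $K$ and a stopping time $T$ such that
\begin{equation}\label{eq:T}
T\le K,\qquad |B_s|\le K\quad\text{and}\quad L_s^x\le K
\qquad\text{for all }s\le T,\ x\in\R .
\end{equation}
Suppressing the dependence on $h$, we define
\[
N_s^x=\frac2{\sqrt h}\int_0^{s\wedge T}\ind_{(x,x+h]}(B_u)\dd B_u,\qquad
Y^{k,x}_s=H_k\big(N^x_s,\br{N^x}_s\big).
\]
For $x$ outside $I=[-K-1,K]$, the processes $N^x$ and $Y^{k,x}$, $k\ge1$, vanish.
Subtracting Tanaka's formulas at the levels $x+h$ and $x$ gives
\begin{equation}\label{eq:tanaka}
\frac{L^{x+h}_{s\wedge T}-L^x_{s\wedge T}}{\sqrt h}=N^x_s+\sqrt h\,D^x_s,\qquad
D^x_s=-\frac2h\int_0^{B_{s\wedge T}}\ind_{(x,x+h]}(y)\dd y .
\end{equation}
Note that $|D^x_s|\le2$, and that~\eqref{eq:tanaka} provides a version of $N^x_s$
which is jointly continuous in $(s,x)$. By the occupation times formula,
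\begin{equation}\label{eq:NN}
\br{N^x,N^y}_s=\frac4h\int_{(x,x+h]\cap(y,y+h]}L^u_{s\wedge T}\dd u\le4K .
\end{equation}
For $k\ge1$, It\^o's formula yields
\begin{equation}\label{eq:ito}
\begin{split}
Y^{k,x}&=k\int_0^\cdot Y^{k-1,x}\dd N^x,\\
\br{Y^{k,x},Y^{k,y}}&=k^2\int_0^\cdot Y^{k-1,x}Y^{k-1,y}\dd\br{N^x,N^y}.
\end{split}
\end{equation}
By~\eqref{eq:NN} and the Burkholder--Davis--Gundy inequality, $\sup_s|N_s^x|$ is
bounded in every $L^p$, $p<\infty$, uniformly in $h$ and $x$. Therefore
\begin{equation}\label{eq:moments}
\sup_{h,x,y}\E\Big[\sup_s|Y^{k,x}_s|^p+\sup_s\big|\br{Y^{k,x},Y^{k,y}}_s\big|^p\Big]<\infty
\qquad(1\le p<\infty).
\end{equation}

\begin{definition}
A family $(M^x)_{x\in I}$ of continuous martingales, depending also on $h$, is
\emph{narrow} if $M^x_s(\omega)$ is jointly measurable in $(x,s,\omega)$,
$\sup_{h,x,s}\E[(M^x_s)^2]<\infty$, and
\[
M^x=\int_0^\cdot\zeta^x_u\dd B_u\qquad\text{with }\zeta^x_u=0\text{ unless }
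B_u\in(x,x+2h].
\]
\end{definition}

By~\eqref{eq:ito} and~\eqref{eq:moments}, the family $(Y^{k,x})_{x\in I}$ is
narrow for each $k\ge1$. The only estimate we need is that narrow families average
out, even against weights which are not adapted.

\begin{lemma}\label{lem:average}
Let $M$ be narrow and $s\in[0,\infty]$. Let $G_h$ be uniformly bounded measurable
functions on $I\times\Omega$ which converge almost everywhere. Then
\[
\int_IG_h(x)M^x_s\dd x\to0\qquad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
$\E|\int_IG(x)M^x_s\dd x|\le c\,\|G\|_{L^2(I\times\Omega)}$ with $c$ independent of
$h$ and $G$. We may thus replace $G_h$ by its limit and then, by density and
linearity, by the indicator of a product set $J\times A$. If $|x-y|\ge2h$, then
$\br{M^x,M^y}=0$ and so $\E[M^x_sM^y_s]=0$. Hence
\[
\E\Big[\Big(\int_JM^x_s\dd x\Big)^2\Big]
=\int_J\int_J\E[M^x_sM^y_s]\dd x\dd y
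\le4h\,|I|\sup_{x}\E[(M^x_s)^2]\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:brackets}
For $k\ge1$, $s\ge0$ and $r\in[0,1]$, we have in $L^1$
\begin{align}
\int_I\int_0^sY^{k,x}_u\dd\br{N^x}_u\dd x&\to0,\label{eq:cross}\\
\int_I\br{Y^{k,x},Y^{k,x+rh}}_\infty\dd x&\to
k!\,4^k(1-r)^k\int_\R(L^x_T)^k\dd x .\label{eq:variance}
\end{align}
\end{lemma}

\begin{proof}
Write $y=x+rh$ and $C^x=\br{N^x,N^y}$. By~\eqref{eq:NN} and the continuity of
local time, $C^x$ is increasing, bounded by $4K$, and
\begin{equation}\label{eq:C}
C^x_s\to4(1-r)L^x_{s\wedge T}\qquad(0\le s\le\infty).
\end{equation}
Let $\mathcal N$ be the vector space of finite sums of families $(C^x)^jM^x$,
where $j\ge0$ is an integer and $M$ is narrow. It has two properties.
\begin{enumerate}
\item[(i)] If $X\in\mathcal N$, then $\int_IX^x_s\dd x\to0$ in $L^1$ for each
$s\in[0,\infty]$.
\item[(ii)] If $X\in\mathcal N$, then $\int_0^\cdot X^x\dd C^x$ belongs to
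$\mathcal N$.
\end{enumerate}
Property (i) is Lemma~\ref{lem:average} with $G_h(x)=(C^x_s)^j$. For (ii),
integrate by parts:
\[
(j+1)\int_0^\cdot(C^x)^jM^x\dd C^x=(C^x)^{j+1}M^x-\int_0^\cdot(C^x)^{j+1}\dd M^x .
\]
The last integral is narrow, because $C^x$ is bounded and the identity itself
supplies a jointly measurable version. Since $Y^{k,x}$ is narrow, (ii) and (i)
with $r=0$ give~\eqref{eq:cross}.

Now let $P_k^x=\br{Y^{k,x},Y^{k,y}}$. We claim that
\begin{equation}\label{eq:claim}
P^x_k-k!\,(C^x)^k\in\mathcal N .
\end{equation}
For $k=1$ the difference is zero. Suppose that~\eqref{eq:claim} holds for some
$k\ge1$. The family
\[
Y^{k,x}Y^{k,y}-P^x_k=\int_0^\cdot Y^{k,x}\dd Y^{k,y}+\int_0^\cdot Y^{k,y}\dd Y^{k,x}
\]
is narrow, by~\eqref{eq:ito}, \eqref{eq:moments} and the inclusion
$(y,y+h]\subset(x,x+2h]$. Thus $Y^{k,x}Y^{k,y}-k!\,(C^x)^k\in\mathcal N$.
By~\eqref{eq:ito} and (ii),
\[
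P^x_{k+1}-(k+1)!\,(C^x)^{k+1}
=(k+1)^2\int_0^\cdot\big(Y^{k,x}Y^{k,y}-k!\,(C^x)^k\big)\dd C^x\in\mathcal N ,
\]
which proves the claim. Finally, \eqref{eq:variance} follows
from~\eqref{eq:claim}, (i), \eqref{eq:C} and bounded convergence.
\end{proof}

\section{Main result}\label{s:main}

Fix $q\ge2$. For a finite stopping time $\tau$, let $W_h(\tau)$ be the left hand
side of~\eqref{eq:main} with $\tau$ in place of $t$, and put
$V(\tau)=c_q^2\int_\R(L_\tau^x)^q\dd x$. We first treat the leading term.

\begin{theorem}\label{thm:leading}
Let $T$ satisfy~\eqref{eq:T} and let $S^h=h^{-1/2}\int_IY^{q,x}\dd x$. Then
$S^h_\infty\to\sqrt{V(T)}\,Z$ stably.
\end{theorem}

\begin{proof}
By~\eqref{eq:moments} and Fubini's theorem, $S^h$ is an $L^2$-bounded continuous
martingale. Its brackets can be computed under the integral sign, as one sees by
integrating the martingales $Y^{q,x}Y^{q,y}-\br{Y^{q,x},Y^{q,y}}$ and
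$Y^{q,x}B-\br{Y^{q,x},B}$ over the space variables. Since
$\br{Y^{q,x},Y^{q,y}}=0$ for $|x-y|\ge h$, symmetry and the substitution $y=x+rh$
give
\[
\br{S^h}_\infty=2\int_0^1\int_I\br{Y^{q,x},Y^{q,x+rh}}_\infty\dd x\dd r .
\]
By~\eqref{eq:moments}, the inner integral is bounded in $L^1$, uniformly in $r$
and $h$. So~\eqref{eq:variance} and dominated convergence in $r$ show that, in
$L^1$,
\[
\br{S^h}_\infty\to2\,q!\,4^q\int_0^1(1-r)^q\dd r\int_\R(L^x_T)^q\dd x=V(T).
\]
Next, $\br{N^x,B}=\frac{\sqrt h}2\br{N^x}$. Hence, by~\eqref{eq:ito}
and~\eqref{eq:cross} with $k=q-1\ge1$,
\[
\br{S^h,B}_s=\frac q2\int_I\int_0^sY^{q-1,x}_u\dd\br{N^x}_u\dd x\to0
\]
in $L^1$. As $V(T)\le2c_q^2K^{q+1}$, Lemma~\ref{lem:clt} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have to show that $W_h(\tau)\to\sqrt{V(\tau)}\,Z$ stably, for every almost
surely finite stopping time $\tau$.

\emph{Step 1.} Let $T$ satisfy~\eqref{eq:T}. By~\eqref{eq:hermite},
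\eqref{eq:tanaka} and~\eqref{eq:NN},
\begin{align*}
W_h(T)&=\frac1{\sqrt h}\int_IH_q\left(\frac{L_T^{x+h}-L_T^x}{\sqrt h},\,
\frac4h\int_x^{x+h}L_T^u\dd u\right)\dd x\\
&=\frac1{\sqrt h}\int_IH_q\big(N^x_\infty+\sqrt h\,D^x_\infty,\br{N^x}_\infty\big)\dd x\\
&=S^h_\infty+\sum_{k=1}^q\binom qkh^{(k-1)/2}\int_I(D^x_\infty)^k\,Y^{q-k,x}_\infty\dd x .
\end{align*}
The terms with $k\ge2$ are $O(\sqrt h)$ in $L^1$, by~\eqref{eq:moments} and the
bound $|D^x_\infty|\le2$. The term with $k=1$ tends to zero in $L^1$ by
Lemma~\ref{lem:average}, because $Y^{q-1,x}$ is narrow and $D^x_\infty$ is bounded
and converges for every $x\notin\{0,B_T\}$. Theorem~\ref{thm:leading} now gives
$W_h(T)\to\sqrt{V(T)}\,Z$ stably.

\emph{Step 2.} The process $\xi_s=\max(|B_s|,\sup_xL^x_s)$ is adapted, continuous
and starts at zero. Hence $T_K=\tau\wedge K\wedge\inf\{s:\xi_s\ge K\}$ is a
stopping time satisfying~\eqref{eq:T}, and $\prob(T_K\ne\tau)\to0$ as
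$K\to\infty$. By Step 1, for bounded $F$,
\[
\limsup_{h\downarrow0}\Big|\E\big[Fe^{i\theta W_h(\tau)}\big]
-\E\big[Fe^{-\theta^2V(\tau)/2}\big]\Big|\le4\|F\|_\infty\prob(T_K\ne\tau).
\]
Letting $K\to\infty$ completes the proof.
\end{proof}

\begin{remark}\hfill
\begin{enumerate}
\item[1.] As noted in~\cite{Cam17}, the theorem contains~\eqref{eq:two}
and~\eqref{eq:three}. Indeed, with $\ell(x)=\int_x^{x+h}L_t^u\dd u$ we have
$R_{2,h}=-4\int_\R\ell(x)\dd x=-4ht$ and
$R_{3,h}=-12\int_\R\ell'(x)\ell(x)\dd x=0$.
\item[2.] The hypothesis $q\ge2$ enters only through the narrowness of
$Y^{q-1,x}$, once for $\br{S^h,B}$ and once for the term $k=1$ in Step 1. For
$q=1$ neither is negligible: $S^h_\infty=2B_T$ and
$\int_ID^x_\infty\dd x=-2B_T$, in agreement with
$\int_\R(L_T^{x+h}-L_T^x)\dd x=0$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{CLMR10}

\bibitem[BY81]{BY81}
N.~Bouleau and M.~Yor, \emph{Sur la variation quadratique des temps locaux de
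certaines semimartingales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{292}
(1981), 491--494.

\bibitem[Cam17]{Cam17}
S.~Campese, \emph{A limit theorem for moments in space of the increments of
Brownian local time}, Ann. Probab. \textbf{45} (2017), no.~3, 1512--1542;
arXiv:1506.07358.

\bibitem[CLMR10]{CLMR10}
X.~Chen, W.~V. Li, M.~B. Marcus and J.~Rosen, \emph{A CLT for the $L^2$ modulus
of continuity of Brownian local time}, Ann. Probab. \textbf{38} (2010), no.~1,
396--438.

\bibitem[CLP24]{CLP24}
S.~Campese, N.~Lengert and M.~Podolskij, \emph{Limit theorems for general
functionals of Brownian local times}, Electron. J. Probab. \textbf{29} (2024),
article no.~128, 1--18; arXiv:2311.01251.

\bibitem[HN09]{HN09}
Y.~Hu and D.~Nualart, \emph{Stochastic integral representation of the $L^2$
modulus of Brownian local time and a central limit theorem}, Electron. Commun.
Probab. \textbf{14} (2009), 529--539.

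\bibitem[HN10]{HN10}
Y.~Hu and D.~Nualart, \emph{Central limit theorem for the third moment in space
of the Brownian local time increments}, Electron. Commun. Probab. \textbf{15}
(2010), 396--410; arXiv:0912.2400.

\bibitem[JS03]{JS03}
J.~Jacod and A.~N. Shiryaev, \emph{Limit theorems for stochastic processes},
second ed., Springer, Berlin, 2003.

\bibitem[Per82]{Per82}
E.~Perkins, \emph{Local time is a semimartingale}, Z. Wahrsch. Verw. Gebiete
\textbf{60} (1982), no.~1, 79--117.

\bibitem[PY86]{PY86}
J.~Pitman and M.~Yor, \emph{Asymptotic laws of planar Brownian motion}, Ann.
Probab. \textbf{14} (1986), no.~3, 733--779.

\bibitem[Ros11a]{Ros11a}
J.~Rosen, \emph{A CLT for the third integrated moment of Brownian local time
increments}, Stoch. Dyn. \textbf{11} (2011), no.~1, 5--48.

\bibitem[Ros11b]{Ros11b}
J.~Rosen, \emph{A stochastic calculus proof of the CLT for the $L^2$ modulus of
continuity of local time}, S\'eminaire de Probabilit\'es XLIII, Lecture Notes in
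Math., vol. 2006, Springer, Berlin, 2011, pp.~95--104.

\bibitem[RY99]{RY99}
D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian motion}, third
ed., Springer, Berlin, 1999.

\bibitem[SK76]{SK76}
A.~Segall and T.~Kailath, \emph{Orthogonal functionals of independent-increment
processes}, IEEE Trans. Inform. Theory \textbf{22} (1976), no.~3, 287--298.

\bibitem[Yor83]{Yor83}
M.~Yor, \emph{Le drap brownien comme limite en loi des temps locaux lin\'eaires},
S\'eminaire de Probabilit\'es XVII, Springer, Berlin, 1983, pp.~89--105.

\end{thebibliography}

\end{document}
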